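\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fquad}{F^{\mathrm{quad}}}

\begin{document}

\title{A short proof of scattering for resonant quadratic
Klein-Gordon systems in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quadratic quasi-linear Klein-Gordon systems in two space dimensions
with resonant masses. Katayama, Ozawa and Sunagawa proved that, under the null
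condition of Delort, Fang and Xue, small data in a weighted Sobolev space give
global and asymptotically free solutions. We give an elementary proof of their
theorem, with less regularity of the data and with convergence in a stronger
norm. A single formula for the normal form replaces the classification of the
nonlinearities, and a pointwise identity integrated along rays replaces
Georgiev's decay estimate.

\medskip
\noindent{\bf Key Words:}\ Klein-Gordon systems; Mass resonance;
Null condition; Pointwise decay.

\noindent{\bf Mathematics Subject Classification:}\ 35L70, 35B40, 35L15
\end{abstract}

\section{Introduction}

This note concerns small solutions of the Cauchy problem
\begin{align}
 &(\Box+m_j^2)u_j=F_j(u,\pa u,\pa^2u),
 && (t,x)\in[0,\infty)\times\R^2,\ j=1,2, \label{eq}\\
 &u_j(0,x)=f_j(x),\quad \pa_tu_j(0,x)=g_j(x),
 && x\in\R^2,\ j=1,2. \label{data}
\end{align}
Here $u=(u_1,u_2)$ is real, $\pa=(\pa_0,\pa_1,\pa_2)=(\pa_t,\nabla_x)$,
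$\Box=\pa_t^2-\Delta$ and $0<m_1\le m_2$. The nonlinearity has the form
\begin{equation}\label{QL}
 F_j=\sum_{k=1}^2\sum_{a,b=0}^2\gamma^{jk}_{ab}(u,\pa u)\pa_a\pa_bu_k
 +\widetilde F_j(u,\pa u),
 \qquad \gamma^{jk}_{ab}=\gamma^{kj}_{ab}=\gamma^{jk}_{ba},
\end{equation}
where the smooth functions $\gamma^{jk}_{ab}$ and $\widetilde F_j$ vanish at
the origin to first and second order, respectively.

Free solutions decay like $t^{-1}$, so a quadratic term just fails to be
integrable in time, and its effect depends on the masses. For $m_2\ne2m_1$,
Sunagawa \cite{suna1} and Tsutsumi \cite{tsutsumi} proved that small solutions
are global and asymptotically free. For $m_2=2m_1$ the energy may be unbounded
\cite{suna2}. In this resonant case Delort-Fang-Xue \cite{dfx} found a null
condition which gives global existence for small compactly supported data; see
also Kawahara-Sunagawa \cite{kawasuna}. Katayama-Ozawa-Sunagawa \cite{kos}
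removed the assumption on the support and proved that the solution is
asymptotically free.

The proof in \cite{kos}, the only one we know in this generality, has three
parts. The nonlinearities satisfying the null condition are classified, and a
normal form is found for each type. Decay is then taken from a linear estimate
of Georgiev \cite{geo2}. Finally a growing energy, a bounded energy and a
pointwise norm are controlled together.

Our purpose is to simplify each of these parts. We need no classification: one
formula, justified by a division of polynomials, treats resonant and
non-resonant terms alike (Proposition~\ref{prp_normal}). We quote no decay
estimate: the rate $(t+|x|)^{-1}$ is derived by calculus, in the same way inside
and outside the light cone (Proposition~\ref{prp_decay}). This derivation
tolerates a slowly growing energy, so the continuity argument involves only the
pointwise norm.

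Several ideas come from earlier work. The reduction to strong null forms and
cubic terms is the strategy of \cite{kos}. It belongs to the algebraic version
of Shatah's method \cite{shatah} developed in \cite{kosecki}, \cite{katayama},
\cite{tsutsumi} and \cite{suna1}, and the polynomials $\pi_\pm$ below correspond
to the eigenvectors of the matrix in \cite[Proposition~4.1]{kos}. Integration
along rays inside the light cone goes back to Klainerman \cite{kl}; see also
\cite[Chapter~7]{hor}, \cite{dfx} and \cite{lm}. The good behavior of
$(\pa_tw)^2-|\nabla_xw|^2+m^2w^2$ under the scaling field was used by
Georgiev-Popivanov \cite{gp}, as recalled in \cite[Lemma~2.2]{xz}. The step we
have not seen elsewhere is to form this indefinite quantity for $w$ multiplied
by a coordinate, and to evaluate it at a spatial extremum, where its negative
part vanishes.

\section{Main result}

We use the null condition in the form given in \cite{kawasuna} and \cite{kos}.
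Let $\fquad_j$ be the quadratic term in the Taylor expansion of $F_j$ at the
origin, and let
$\HH=\{\omega\in\R^3:\omega_0^2-\omega_1^2-\omega_2^2=1\}$.
For $\omega\in\HH$ put
\[
 \Phi_j(\omega)=\int_0^1\fquad_j(U,V,W)\,e^{-2\pi ij\theta}\,d\theta,
\]
where, for $k=1,2$ and $a,b=0,1,2$,
\[
 U_k=\cos2\pi k\theta,\quad
 V_{k,a}=-\omega_am_k\sin2\pi k\theta,\quad
 W_{k,ab}=-\omega_a\omega_bm_k^2\cos2\pi k\theta.
\]

\begin{dfn}
The pair $(F_1,F_2)$ satisfies the {\em null condition} if $\Phi_1$ and
$\Phi_2$ vanish identically on $\HH$.
\end{dfn}

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $H^{s,k}$ be the space with norm
$\|\langle x\rangle^k(1-\Delta)^{s/2}\phi\|_{L^2(\R^2)}$, and let $H^s=H^{s,0}$.

\begin{thm}\label{thm_main}
Suppose that $m_2=2m_1$ and that $(F_1,F_2)$ satisfies \eqref{QL} and the null
condition. For every integer $s\ge23$ there is $\eps>0$ such that, if
\begin{equation}\label{size}
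 \sum_{j=1}^2\bigl(\|f_j\|_{H^{s+1,s}}+\|g_j\|_{H^{s,s}}\bigr)\le\eps,
\end{equation}
then \eqref{eq}--\eqref{data} has a unique global solution
$u\in\bigcap_{k=0}^sC^k([0,\infty);H^{s+1-k})$. Moreover, there are solutions
$u_j^+$ of $(\Box+m_j^2)u_j^+=0$ with data in $H^s\times H^{s-1}$ such that
\[
 \lim_{t\to\infty}\bigl(\|(u_j-u_j^+)(t)\|_{H^s}
 +\|\pa_t(u_j-u_j^+)(t)\|_{H^{s-1}}\bigr)=0,\qquad j=1,2.
\]
\end{thm}

\begin{rmk}
This contains \cite[Theorem~2.1]{kos}, where $s\ge29$ and the convergence is in
$H^{s-3}\times H^{s-4}$. Apart from basic facts on Sobolev spaces, the only
result we use without proof is the classical local theory, stated in
Section~\ref{sec_proof}.
\end{rmk}

Section~\ref{sec_prelim} contains two elementary inequalities. The normal form
is constructed in Section~\ref{sec_normal} and the decay estimate is proved in
Section~\ref{sec_decay}. They are combined in Section~\ref{sec_proof}. We write
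$A\lesssim B$ if $A\le CB$ with a constant $C$ independent of the functions
being estimated, of $\eps$ and of the time interval.

\section{Notations and preliminaries}\label{sec_prelim}

The system is autonomous, so {\em from now on the data are placed at $t=1$}.
We work in $t\ge1$ and set $R=t+|x|$. Until the last part of
Section~\ref{sec_proof}, all functions under estimate are real, smooth and
compactly supported in a slab $[1,T]\times\R^2$.

Put $(x^0,x^1,x^2)=(t,x)$. The indices $a,b,c\in\{0,1,2\}$ are raised and
lowered with $\mathrm{diag}(1,-1,-1)$, and an index appearing both up and down
is summed. Thus $\Box=\pa^a\pa_a$. Let
\[
 \Omega_{ab}=x_a\pa_b-x_b\pa_a,\qquad
 Z=(\pa_0,\pa_1,\pa_2,\Omega_{01},\Omega_{02},\Omega_{12}),
\]
\[
 |\phi|_n=\sum_{|\alpha|\le n}|Z^\alpha\phi|,\qquad
 \|\phi(t)\|_n=\sum_{|\alpha|\le n}\|Z^\alpha\phi(t,\cdot)\|_{L^2}.
\]
The fields $Z$ commute with $\Box$ and span a Lie algebra. Their commutators
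with $\pa_a$ are constant linear combinations of $\pa_0,\pa_1,\pa_2$.

The first lemma is the well-known estimate for the strong null forms
$Q_{ab}(\phi,\psi)=\pa_a\phi\,\pa_b\psi-\pa_b\phi\,\pa_a\psi$
(see \cite{geo}, \cite{kos}).

\begin{lem}\label{lem_null}
For $n\ge0$ we have
\[
 R\,|Q_{ab}(\phi,\psi)|_n\lesssim
 \sum_{n_1+n_2\le n}|\phi|_{n_1+1}|\psi|_{n_2+1}.
\]
\end{lem}

\begin{proof}
The case $n=0$ follows from
\[
 x_cQ_{ab}(\phi,\psi)=\Omega_{ca}\phi\,\pa_b\psi+\Omega_{bc}\phi\,\pa_a\psi
 +\pa_c\phi\,\Omega_{ab}\psi,\qquad c=0,1,2.
\]
If $\Gamma$ is one of the fields $Z$ and $[\Gamma,\pa_a]=\kappa_a^c\pa_c$, then
\[
 \Gamma Q_{ab}(\phi,\psi)=Q_{ab}(\Gamma\phi,\psi)+Q_{ab}(\phi,\Gamma\psi)
 +\kappa_a^cQ_{cb}(\phi,\psi)+\kappa_b^cQ_{ac}(\phi,\psi).
\]
Induction gives the general case.
\end{proof}

The second is a weak Klainerman-Sobolev inequality without the scaling field.
Inequalities of this kind are also known; see \cite{xz} for three dimensions.

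\begin{lem}\label{lem_sob}
We have $R^{1/2}|\phi(t,x)|\lesssim\|\phi(t)\|_2$.
\end{lem}

\begin{proof}
Let $r=|x|\ge1$. Since
$t\pa_r=r^{-1}(x^1\Omega_{01}+x^2\Omega_{02})-r\pa_t$, we have
$R|\pa_r\phi|\lesssim r|\phi|_1$. As $-\Omega_{12}$ is the angular derivative,
Sobolev's inequality on the unit circle gives
\[
 |\pa_r(R\phi^2)|\lesssim r|\phi|_1^2
 \lesssim r\int_{\mathbb S^1}|\phi(t,r\vartheta)|_2^2\,d\vartheta.
\]
Integration from $r$ to $\infty$ proves the claim for $|x|\ge1$. For $|x|<1$,
translate $\phi$ by a spatial vector of length $2$. This changes $R$ and
$\|\phi(t)\|_2$ by bounded factors only.
\end{proof}

\section{Algebraic normal form transformation}\label{sec_normal}

We work with real polynomials in $p=(p_0,p_1,p_2)$ and $q=(q_0,q_1,q_2)$, and
write $p\cdot q=p^aq_a$. Let $\I_n$ be the linear span of the products of a
monomial of degree at most $n-2$ with one of
\begin{equation}\label{gen}
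 p\cdot p+1,\qquad q\cdot q+1,\qquad p_aq_b-p_bq_a.
\end{equation}
For $\sigma=\pm1$ put $\pi_\sigma=(1-\sigma\,p\cdot q)/2$, so that
$\pi_++\pi_-=1$.

\begin{lem}\label{lem_div}
Let $\sigma=\pm1$. If $G(p,q)$ has degree at most $n$ and
$G(i\omega,\sigma i\omega)=0$ for all $\omega\in\HH$, then
$\pi_\sigma G\in\I_{n+2}$.
\end{lem}

\begin{proof}
Expand $G$ around $q=\sigma p$, and divide $G(p,\sigma p)$ by $p\cdot p+1$ as a
polynomial in $p_0$. This gives
\[
 G=\sum_{a=0}^2(q_a-\sigma p_a)G_a(p,q)+(p\cdot p+1)\widetilde G(p)
 +p_0\,r_1(p_1,p_2)+r_0(p_1,p_2)
\]
with $\deg G_a\le n-1$ and $\deg\widetilde G\le n-2$. The hypothesis at
$\omega=(\pm\langle\xi\rangle,\xi)$ shows that $r_0(i\xi)=r_1(i\xi)=0$ for all
$\xi\in\R^2$. Hence $r_0=r_1=0$, and it remains to show that
$\pi_\sigma(q_a-\sigma p_a)\in\I_3$. Now
\[
 2\pi_\sigma(q_a-\sigma p_a)
 =\bigl[q_a+(p\cdot q)p_a\bigr]-\sigma\bigl[p_a+(p\cdot q)q_a\bigr].
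\]
The first bracket equals $(p\cdot p+1)q_a+p^b(p_aq_b-p_bq_a)\in\I_3$, and the
second is obtained from it by exchanging $p$ and $q$.
\end{proof}

\begin{prp}\label{prp_normal}
Assume $m_2=2m_1$, \eqref{QL} and the null condition. Then every smooth
solution of \eqref{eq} satisfies
\[
 (\Box+m_j^2)(u_j-\Lambda_j)=h_j,\qquad j=1,2,
\]
where $\Lambda_j$ is a linear combination of the products
$\pa^\alpha u_k\,\pa^\beta u_l$, and $h_j$ is a linear combination of
\begin{equation}\label{terms}
 Q_{ab}(\pa^\alpha u_k,\pa^\beta u_l),\qquad
 \pa^\alpha F_k\,\pa^\beta u_l,\qquad F_j-\fquad_j.
\end{equation}
Here $|\alpha|+|\beta|\le5$, $k,l\in\{1,2\}$, and the coefficients are real
constants independent of $u$.
\end{prp}

\begin{proof}
To a polynomial $B=\sum b_{\alpha\beta}p^\alpha q^\beta$ we associate
\[
 B[u_k,u_l]=\sum b_{\alpha\beta}\,
 (\pa/m_k)^\alpha u_k\;(\pa/m_l)^\beta u_l.
\]
By \eqref{QL} we can write $\fquad_j=\sum_{k\le l}B_{jkl}[u_k,u_l]$ with
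$\deg B_{jkl}\le3$. By the Leibniz rule,
\[
 (\Box+m_j^2)\bigl(B[u_k,u_l]\bigr)=(L_{jkl}B)[u_k,u_l],
\]
where $L_{jkl}=m_j^2+(m_kp+m_lq)\cdot(m_kp+m_lq)$. For $\omega\in\HH$ the number
\[
 d^\sigma_{jkl}:=L_{jkl}(i\omega,\sigma i\omega)=m_j^2-(m_k+\sigma m_l)^2
\]
is independent of $\omega$. For $k\le l$ it vanishes only when
$(j,k,l,\sigma)$ is $(1,1,2,-)$ or $(2,1,1,+)$.

Substituting $(U,V,W)$ for $(u,\pa u,\pa^2u)$ replaces $(\pa/m_k)^\alpha u_k$
by $\frac12\sum_\pm(\pm i\omega)^\alpha e^{\pm2\pi ik\theta}$. Reading off the
Fourier coefficients, we get
\[
 4\Phi_1(\omega)=B_{112}(-i\omega,i\omega),\qquad
 4\Phi_2(\omega)=B_{211}(i\omega,i\omega).
\]
Since $\HH=-\HH$, the null condition says exactly that
\begin{equation}\label{null}
 B_{jkl}(i\omega,\sigma i\omega)=0\ \text{ on }\HH
 \quad\text{whenever}\quad d^\sigma_{jkl}=0.
\end{equation}

Fix $j,k,l$ and omit these indices. Let $c_\sigma=1/d^\sigma$ if
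$d^\sigma\ne0$ and $c_\sigma=0$ otherwise, and define
\[
 K=(c_+\pi_++c_-\pi_-)B.
\]
Then $\deg K\le5$ and
\[
 B-LK=\sum_{\sigma=\pm1}\pi_\sigma\,(1-c_\sigma L)B.
\]
The polynomial $(1-c_\sigma L)B$ vanishes at $(i\omega,\sigma i\omega)$ for
$\omega\in\HH$: the first factor does so if $d^\sigma\ne0$, and the second if
$d^\sigma=0$. Lemma~\ref{lem_div} therefore gives $B-LK\in\I_7$.

Multiplied by $p^\alpha q^\beta$, the polynomials \eqref{gen} correspond, by
\eqref{eq}, to constant multiples of $\pa^\alpha F_k\,\pa^\beta u_l$,
$\pa^\alpha u_k\,\pa^\beta F_l$ and $Q_{ab}(\pa^\alpha u_k,\pa^\beta u_l)$.
So $\Lambda_j=\sum_{k\le l}K_{jkl}[u_k,u_l]$ has the required property.
\end{proof}

\section{Pointwise decay estimate}\label{sec_decay}

In this section $m>0$, $w$ is a scalar function and $h=(\Box+m^2)w$. We use the
scaling field $S=x^a\pa_a$ to differentiate along rays; it is never commuted
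with the equation.

\begin{lem}\label{lem_ray}
Fix $c\in\{0,1,2\}$ and put $v=x_cw$ and $P=\pa^av\,\pa_av+m^2v^2$. Then
\[
 |SP|\lesssim R\,|w|_1\bigl(|w|_2+R^2|h|\bigr).
\]
\end{lem}

\begin{proof}
Set $e_\pm=\pa^aw\,\pa_aw\pm m^2w^2$. Then
\[
 P=x_c^2\,e_++x_c\,\pa_c(w^2)+\eta\,w^2,
\]
where $\eta=1$ if $c=0$ and $\eta=-1$ otherwise. The definition of
$\Omega_{ab}$ gives the operator identities
\begin{equation}\label{op}
 S\pa_b=x_b\Box+\Omega_{ab}\pa^a=x_b\Box+\pa^a\Omega_{ab}-2\pa_b.
\end{equation}
Apply the first one to $w^2$, noting that $\Box(w^2)=2e_-+2hw$. Insert the
second one in $Se_+=2\pa^bw\,S\pa_bw+2m^2w\,Sw$. With
$N=\pa^bw\,\pa^a\Omega_{ab}w$, the results are
\begin{align*}
 S\pa_c(w^2)&=2x_c\,e_-+2x_c\,hw+\Omega_{ac}\pa^a(w^2),\\
 (S+2)e_+&=-2e_-+2h\,Sw+2N.
\end{align*}
Since $Sx_c=x_c$, the terms containing $e_-$ cancel in $SP$, and
\[
 SP=2x_c^2\bigl(h\,(Sw+w)+N\bigr)
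 +x_c\bigl(\Omega_{ac}\pa^a+\pa_c\bigr)(w^2)+2\eta\,w\,Sw.
\]
By the antisymmetry of $\Omega_{ab}$ we have
$N=\sum_{a<b}\pm Q_{ab}(w,\Omega_{ab}w)$, so Lemma~\ref{lem_null} gives
$R|N|\lesssim|w|_1|w|_2$. For the other terms we use $|x_c|\le R$,
$|Sw|\lesssim R|w|_1$ and $|w^2|_2\lesssim|w|_1|w|_2$.
\end{proof}

\begin{prp}\label{prp_decay}
Let $0<\delta<1/4$ and $A>0$. Suppose that $R|w|_2\le A$ at $t=1$, and that
\begin{equation}\label{weak}
 |w|_3+R^2|h|_1\le A\,t^\delta R^{-1/2}
 \qquad\text{on }[1,T]\times\R^2.
\end{equation}
Then $R|w|\le CA$ on $[1,T]\times\R^2$, where $C$ depends only on $m$ and
$\delta$.
\end{prp}

\begin{proof}
Let $v$ and $P$ be as in Lemma~\ref{lem_ray}, and fix $t$. At a point where
$|v(t,\cdot)|$ is largest we have $\nabla_xv=0$, and hence
$P=(\pa_tv)^2+m^2v^2$. Therefore
\[
 m^2\sup_x v(t,x)^2\le\sup_xP(t,x).
\]
Every point of the slab lies on a ray $\tau\mapsto(\tau,\tau y)$ with
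$y\in\R^2$, and along this ray $dP/d\tau=SP/\tau$. We integrate from $\tau=1$,
where $|P|\lesssim R^2|w|_1^2$. Using Lemma~\ref{lem_ray} and summing over $c$,
we obtain
\begin{equation}\label{basic}
 \sup_x(R^2w^2)(t,x)\lesssim\sup_x(R^2|w|_1^2)(1,x)
 +\int_1^t\sup_x\Bigl[R|w|_1\bigl(|w|_2+R^2|h|\bigr)\Bigr](\tau,x)\,
 \frac{d\tau}{\tau}.
\end{equation}

We use this inequality twice. First apply it to $Z^\alpha w$ with
$|\alpha|\le1$. By \eqref{weak} the bracket is $\lesssim A^2\tau^{2\delta}$, so
$R|w|_1\lesssim At^\delta$. Then apply it to $w$. By the bound just proved and
\eqref{weak}, the bracket is now $\lesssim A^2\tau^{2\delta-1/2}$. Since
$\delta<1/4$, the integral is $\lesssim A^2$.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

We assume the hypotheses of Theorem~\ref{thm_main} and put $\delta=1/(2s)$.
Consider first a smooth, compactly supported solution $u$ on $[1,T]\times\R^2$
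whose data satisfy \eqref{size} with $\eps$ small. Solving \eqref{eq} for
$\pa_t^2u$ and differentiating, we get
$\|\langle x\rangle^s\pa^\alpha u(1)\|_{L^2}\lesssim\eps$ for $|\alpha|\le s+1$,
by induction on the number of time derivatives. Together with
$H^2\subset L^\infty$, this gives
\begin{equation}\label{init}
 \|u(1)\|_s+\|\pa u(1)\|_s+\sup_x\bigl(R|u|_{s-2}\bigr)(1,x)\lesssim\eps.
\end{equation}
The quantity to be controlled is
\[
 M(T)=\sup_{[1,T]\times\R^2}R\,|u|_{s-10}.
\]
The assumption $s\ge23$ is used in the form $[s/2]+2\le s-10$.

\begin{prp}\label{prp_apriori}
There are constants $c_0\in(0,1]$ and $C_0>0$, independent of $\eps$ and $T$,
such that $M(T)\le c_0$ implies $M(T)\le C_0\eps$ and
\begin{equation}\label{L2}
 \|u(t)\|_s+\|\pa u(t)\|_s+t\|\Lambda_j(t)\|_1+t^2\|h_j(t)\|_0
 \le C_0\eps\,t^\delta
\end{equation}
for $1\le t\le T$. Here $\Lambda_j$ and $h_j$ are those of
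Proposition~\ref{prp_normal}.
\end{prp}

\begin{proof}
We begin with the usual energy estimate. For $|\alpha|\le s$ the function
$v=Z^\alpha u$ satisfies, by the Leibniz and chain rules,
\[
 \Bigl|(\Box+m_j^2)v_j-\sum_{k,a,b}\gamma^{jk}_{ab}\pa_a\pa_bv_k\Bigr|
 \lesssim|u|_{[s/2]+2}\bigl(|u|_s+|\pa u|_s\bigr)
 \le\frac{M(T)}t\bigl(|u|_s+|\pa u|_s\bigr).
\]
The coefficients $\gamma^{jk}_{ab}(u,\pa u)$ and their first derivatives are
$O(M(T)/t)$. Let $\mathcal E(t)$ be the sum over $|\alpha|\le s$ of
\[
 \int_{\R^2}\Bigl(\sum_j\bigl(|\pa v_j|^2+m_j^2v_j^2\bigr)
 +\sum_{j,k,a,b}\gamma^{jk}_{ab}\pa_av_j\,\pa_bv_k
 -2\sum_{j,k,b}\gamma^{jk}_{0b}\pa_tv_j\,\pa_bv_k\Bigr)dx.
\]
For small $c_0$ it is comparable to $(\|u(t)\|_s+\|\pa u(t)\|_s)^2$. Multiply
the equation for $v_j$ by $2\pa_tv_j$, sum, and integrate by parts using the
symmetry in \eqref{QL}. This gives
$\mathcal E'\le C_1M(T)\,t^{-1}\mathcal E$. If $C_1c_0\le2\delta$, then
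Gronwall's lemma, \eqref{init} and Lemma~\ref{lem_sob} yield
\begin{equation}\label{energy}
 \|u(t)\|_s+\|\pa u(t)\|_s\lesssim\eps\,t^\delta,\qquad
 |u|_{s-2}\lesssim\eps\,t^\delta R^{-1/2}.
\end{equation}

Next we claim that
\begin{equation}\label{nonlin}
 R\,|\Lambda_j|_{s-7}+R^2|h_j|_{s-9}\lesssim|u|_{s-2}.
\end{equation}
By the Leibniz rule and Lemma~\ref{lem_null}, both $|\Lambda_j|_{s-7}$ and
$R|Q_{ab}(\pa^\alpha u_k,\pa^\beta u_l)|_{s-9}$ with $|\alpha|+|\beta|\le5$ are
bounded by sums of products $|u|_{n_1}|u|_{n_2}$ with $n_1+n_2\le s-2$. The
smaller index is at most $s-10$, so the corresponding factor is at most $1/R$.
Now apply at most $s-9$ fields $Z$ to one of the other terms in \eqref{terms}.
By Taylor's formula the result is a sum of products of three or more factors
$Z^\mu\pa^\nu u_k$, with coefficients that are smooth in $(u,\pa u,\pa^2u)$ and
hence bounded. In each product $|\nu|\le2$ and the orders $|\mu|$ add up to at
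most $s-4$. Thus one factor is $\lesssim|u|_{s-2}$, and all the others are
$\lesssim|u|_{[s/2]}\le1/R$. This proves \eqref{nonlin}, and \eqref{L2} follows
from \eqref{energy} and \eqref{nonlin}.

Finally let $w=Z^\alpha(u_j-\Lambda_j)$ with $|\alpha|\le s-10$. By
Proposition~\ref{prp_normal} and \eqref{nonlin},
\[
 |w|_3+R^2|(\Box+m_j^2)w|_1\lesssim|u|_{s-2}.
\]
In view of \eqref{init} and \eqref{energy}, Proposition~\ref{prp_decay} applies
with $A$ a constant multiple of $\eps$, and gives $R|w|\lesssim\eps$. Since also
$R|\Lambda_j|_{s-10}\lesssim|u|_{s-2}\lesssim\eps$, we conclude that
$M(T)\lesssim\eps$.
\end{proof}

To complete the proof we recall the local theory for symmetric hyperbolic
systems (\cite{kato}, \cite{hkm}; see also \cite[Chapter~2]{majda}). Let $n\ge3$
be an integer, and let the data lie in $H^{n+1}\times H^n$ and be small in
$H^4\times H^3$. Under \eqref{QL} the following statements hold.
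\begin{itemize}
\item There is a unique local solution in $\bigcap_{k=0}^nC^k(I;H^{n+1-k})$.
On compact intervals of existence $I$, it depends continuously on the data in
$C(I;H^{n+1})\cap C^1(I;H^n)$.
\item The solution continues in this class as long as
$\sum_{|\alpha|\le2}\|\pa^\alpha u(t)\|_{L^\infty}$ stays below a fixed small
constant.
\item The speed of propagation is finite. In particular, $C_0^\infty$ data give
a smooth solution with compact support in each slab.
\end{itemize}

Suppose first that the data are in $C_0^\infty$. Then $M(T)$ is continuous in
$T$, and $M(1)\lesssim\eps$ by \eqref{init}. Take $\eps$ so small that
$M(1)<c_0$ and $C_0\eps<c_0$. Proposition~\ref{prp_apriori} shows that
$M(T)\le C_0\eps$ as long as the solution exists. So for small $\eps$ the
solution is global, and \eqref{L2} holds for all $t\ge1$.

Put $D_j=(m_j^2-\Delta)^{1/2}$ and
$\mathcal T_j\phi=e^{itD_j}(\pa_t-iD_j)\phi$. Then
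$\pa_t\mathcal T_j\phi=e^{itD_j}(\Box+m_j^2)\phi$. For real $\phi$, the norm
$\|\mathcal T_j\phi\|_{H^n}$ is comparable to
$\|\phi\|_{H^{n+1}}+\|\pa_t\phi\|_{H^n}$. Let $\psi_j=\mathcal T_ju_j$ and
$1\le t\le t'\le2t$. By Proposition~\ref{prp_normal} and \eqref{L2},
\[
 \|\psi_j(t')-\psi_j(t)\|_{L^2}
 \lesssim\|\Lambda_j(t)\|_1+\|\Lambda_j(t')\|_1+\int_t^{t'}\|h_j(\tau)\|_0\,d\tau
 \lesssim\eps\,t^{\delta-1}.
\]
By \eqref{L2} again, the same difference is $O(\eps t^\delta)$ in $H^s$.
Interpolation gives
\begin{equation}\label{cauchy}
 \|\psi_j(t')-\psi_j(t)\|_{H^{s-1}}\lesssim\eps\,t^{\delta-1/s}
 =\eps\,t^{-\delta},\qquad 1\le t\le t'\le2t.
\end{equation}

General data satisfying \eqref{size} are limits in $H^{s+1,s}\times H^{s,s}$ of
$C_0^\infty$ data satisfying \eqref{size}. By continuous dependence, the local
solution inherits the bound
$\sum_{|\alpha|\le2}\|\pa^\alpha u(t)\|_{L^\infty}\lesssim\eps$. It is therefore
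global, and it inherits \eqref{cauchy} as well.

Summing \eqref{cauchy} over dyadic intervals, we see that $\psi_j(t)$ has a
limit $\psi_j^+$ in $H^{s-1}$ as $t\to\infty$. The function
\[
 u_j^+(t)=-D_j^{-1}\,\mathrm{Im}\bigl(e^{-itD_j}\psi_j^+\bigr)
\]
is a real free solution with data in $H^s\times H^{s-1}$, and
$\mathcal T_ju_j^+=\psi_j^+$. Hence
\[
 \|(u_j-u_j^+)(t)\|_{H^s}+\|\pa_t(u_j-u_j^+)(t)\|_{H^{s-1}}
 \lesssim\|\psi_j(t)-\psi_j^+\|_{H^{s-1}}\lesssim\eps\,t^{-\delta}.
\]
Moving the initial time back to $t=0$, we obtain Theorem~\ref{thm_main}.\qed

\begin{rmk}
The number of components and the relation $m_2=2m_1$ were used only to derive
\eqref{null}. The same proof therefore applies to any finite system of the form
\eqref{eq}, \eqref{QL} with positive masses that satisfies \eqref{null}. This
includes the non-resonant case, in which \eqref{null} imposes no condition.
\end{rmk}

\end{document}
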